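\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{proposition}{section}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\BT}{\mathrm{BT}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ct}{ct}

\begin{document}

\title{Truncated Barsotti--Tate groups over imperfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

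\begin{abstract}
  Grothendieck proved that a truncated Barsotti--Tate group over a perfect field of characteristic $p$ comes from a $p$-divisible group.  For each level $n \geq 2$, we determine all fields of characteristic $p$ over which this remains true.  In level one, we show that it holds over every field $K$ with $[K:K^p] \leq p$ and fails over the function field of every variety of dimension at least four.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Truncated Barsotti--Tate groups were introduced by Grothendieck~\cite{Gr} to axiomatize the kernel of $p^n$ on a $p$-divisible group.  A theorem of his, whose proof was published by Illusie \cite[Th\'eor\`eme~4.4]{Il} (see also \cite{Il2}), says that every such group really is a kernel of this kind when the base is a complete noetherian local ring with \emph{perfect} residue field of characteristic $p$.  Over a general base one knows that the level can be raised \'etale locally \cite{Il,Lau,LZ}, and Rabinoff has treated connected groups over valuation rings with algebraically closed fraction field \cite[Proposition~12.2]{Ra}.  Over a field of characteristic zero the problem is that of lifting Galois representations, for which Merkurjev and Scavia found counterexamples already in level one \cite{MS}; see \cite{Sc} for global fields.  There remains the question of whether Grothendieck's theorem holds over imperfect fields, for which we know of neither a proof nor a counterexample in the literature.

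The answer is negative, and it depends on the level.  In Section~\ref{sec:higher} we prove that, for $n \geq 2$, all groups of level $n$ over a field $K$ of characteristic $p$ come from $p$-divisible groups if and only if $\Br(L)[p] = 0$ for every finite separable extension $L$ of $K$.  Under this condition Grothendieck's theorem holds, in all levels, over every henselian local ring with residue field $K$.  The proof exhibits the obstruction as the class of a torsor of local solutions, lying in a flat cohomology group.

Level one is more delicate, since the Galois actions on the \'etale and multiplicative parts are then free to move modulo $p^2$.  In Section~\ref{sec:rank-one} we show that this freedom is enough to remove all obstructions when $[K:K^p] \leq p$, whatever the Brauer group may be.  This applies to local and global fields of characteristic $p$, where the theorem fails in every higher level.  In Section~\ref{sec:example} we show that the freedom is not enough in general: over the function field of any variety of dimension at least four, and over certain fields with $[K:K^p] = p^3$, there is an ordinary group of level one that does not extend to level two.  We do not obtain a complete list of the fields over which the theorem holds in level one; in particular, we do not know if it can fail when $[K:K^p] = p^2$.

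\section{Notation and review of flat cohomology}
\label{sec:notation}

Throughout, $K$ is a field of characteristic $p > 0$, with separable closure $K_s$ and Galois group $\Gamma = \Gamma_K$.  A \emph{finite group} over $K$ is a finite commutative group scheme of $p$-power order, and $B^\vee$ denotes the Cartier dual of $B$.  We identify finite \'etale groups with their $\Gamma$-modules of $K_s$-points.

A $\BT_n$ is a finite locally free commutative group scheme $G$ that is killed by $p^n$ and flat as an fppf sheaf of $\bZ/p^n$-modules; when $n = 1$ one also requires that the kernel of the Verschiebung equal the image of Frobenius in characteristic $p$.  If $G$ is a $\BT_n$ and $m \leq n$, then $G[p^m] \simeq G/p^m G$ is a $\BT_m$.  We say that $G$ \emph{extends} if $G \simeq G'[p^n]$ for some $\BT_{n+1}$ $G'$, and that $G$ \emph{is a truncation} if $G \simeq X[p^n]$ for some $p$-divisible group $X$.

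A finite group $B$ has a filtration $B^{\mathrm{m}} \subset B^0 \subset B$ by its largest subgroup of multiplicative type and its identity component.  The filtration splits over the perfect closure of $K$, so its terms and subquotients are $\BT_n$ groups if $B$ is one.

We use two consequences of the fact that $\Gamma$ has $p$-cohomological dimension at most one \cite[II.2.2 and I.3.4]{Se}.  First, $H^1(\Gamma, -)$ is right exact on $p$-primary torsion modules.  Second, a continuous homomorphism from $\Gamma$ to a profinite group can be lifted along any surjection with pro-$p$ kernel.

Write $H^i(K, -)$ for fppf cohomology, and put
\begin{equation*}
  \cH(B) = H^1(K_s, B) .
\end{equation*}
A finite group $B$ is the kernel of a surjection of smooth affine commutative groups \cite[Theorem~III.A.5]{Mi}, so $H^i(K_s, B) = 0$ for $i \geq 2$.  The Hochschild--Serre spectral sequence therefore gives
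\begin{equation} \label{eqn:h2}
  H^2(K, B) = H^1\bigl(\Gamma, \cH(B)\bigr) .
\end{equation}

\begin{lemma} \label{lem:cores}
  If $H^2(L, B) = 0$ for some finite separable extension $L$ of $K$, then $H^2(K, B) = 0$.
\end{lemma}

The $\Gamma$-module $\cH(B)$ is a quotient of the module induced from its restriction to $\Gamma_L$.  Apply~\eqref{eqn:h2}, Shapiro's lemma, and the right exactness of $H^1(\Gamma, -)$.  \qed

\medskip

After a finite separable extension, every composition factor of a finite group is one of $\bZ/p$, $\alpha_p$, and $\mu_p$.  For these we have
\begin{equation} \label{eqn:simple}
  H^2(K, \bZ/p) = H^2(K, \alpha_p) = 0, \qquad H^2(K, \mu_p) = \Br(K)[p] .
\end{equation}
For $x \in K$ and $a \in K^\times$, let $[x,a)$ be the class of the cyclic algebra with generators $w, y$ and relations $w^p - w = x$, $y^p = a$, $yw = (w+1)y$.  Up to sign, this is the cup product of the Artin--Schreier character of $x$ with the Kummer class of $a$.  Let $\Omega = \Omega^1_{K/\bF_p}$, and let $C$ be the Cartier operator.  There is a surjective homomorphism
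\begin{equation} \label{eqn:symbol}
  \Omega \rightarrow \Br(K)[p] : x \, \frac{da}{a} \mapsto [x, a) ,
\end{equation}
which takes the same value on a closed form $\omega$ and on $C\omega$ \cite[Section~9.2]{GS}.

\section{Levels two and higher}
\label{sec:higher}

In this section we prove the following theorem and transfer it to henselian rings.

\begin{theorem} \label{thm:higher}
  Fix $n \geq 2$.  The following conditions on $K$ are equivalent:
  \begin{enumerate}
  \item every $\BT_n$ over $K$ is a truncation;
  \item every ordinary $\BT_n$ over $K$ extends;
  \item $\Br(L)[p] = 0$ for every finite separable extension $L$ of $K$.
  \end{enumerate}
  When they hold, every $\BT_1$ over $K$ is a truncation as well.
\end{theorem}

Besides perfect fields, condition (3) is satisfied by separably closed fields, and by $k(t)$ and $k((t))$ when $k$ is algebraically closed.

\subsection{Connected groups}

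Connected groups can be handled over any field by Cartier theory, much as in \cite{Oo}.  We recall what we need from \cite[Chapter~IV]{Zi}.  The category of finite-dimensional commutative formal Lie groups over $K$ is equivalent to that of the $V$-reduced modules $\cM$ over the Cartier ring for which $\cM/V\cM$ is finite-dimensional, and $\cM/V\cM$ is the Lie algebra.  If $e_1, \ldots, e_r$ span $\cM/V\cM$, then every element of $\cM$ is a convergent sum $\sum V^m [a_{mj}] e_j$.  If the $e_j$ reduce to a basis, then $\cM$ is presented by its structure equations $F e_i = \sum V^m [c_{imj}] e_j$, and any system of structure equations defines such a module.

\begin{lemma} \label{lem:embed}
  A connected finite group $G$ can be embedded in a formal Lie group of dimension $d = \dim \Lie G$.
\end{lemma}

Completing a resolution by smooth groups at the identity, we write $G$ as the kernel of a homomorphism $H_0 \rightarrow H_1$ of formal Lie groups of the same dimension $r$.  Let $\cM_0 \rightarrow \cM_1$ be the map of Cartier modules.  The map of Lie algebras has kernel of dimension $d$, hence also cokernel of dimension $d$.  Choose $e_1, \ldots, e_r \in \cM_0$ reducing to a basis of $\Lie H_0$, and $f_1, \ldots, f_d \in \cM_1$ reducing to a basis of the cokernel.  The $f_i$ and the images of the $e_j$ span $\cM_1/V\cM_1$, so we have equations
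\begin{equation} \label{eqn:structure}
  F f_i = \sum V^m [a_{imj}] e_j + \sum V^m [b_{iml}] f_l
\end{equation}
in $\cM_1$.  Together with the structure equations of $\cM_0$, the equations~\eqref{eqn:structure} define a formal Lie group $H_2$ of dimension $r + d$, and a factorization $H_0 \rightarrow H_2 \rightarrow H_1$.  On Lie algebras, the first map is injective and the second is surjective.  The first is therefore a closed embedding, and the kernel of the second is a formal Lie group of dimension $d$ containing $G$.  \qed

\begin{proposition} \label{prop:connected}
  Every connected $\BT_n$ over $K$ is the truncation of a connected $p$-divisible group.
\end{proposition}

Embed $G$ in a formal Lie group $H$ of dimension $d$, as in the lemma.  The Frobenius kernels of $G$ and $H$ both have order $p^d$, so they coincide.  Multiplication by $p$ induces a homomorphism $u : H/G[p] \rightarrow H$, and we claim that Frobenius is injective on its kernel.  Indeed, let $x$ be a local section of $H$ with $px = 0$ and $Fx \in G[p]^{(p)}$.  Then $VFx = 0$.  Since $G[p]$ is a $\BT_1$, we have $Fx = Fg$ for a local section $g$ of $G[p]$.  Thus $x - g$ lies in the Frobenius kernel of $H$, which is contained in $G[p]$, and so $x \in G[p]$.

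It follows that $u$ is injective on Lie algebras, hence injective, so that $H[p] = G[p]$.  Therefore $H$ is $p$-divisible, of the same height as $G$, and the inclusion $G \subset H[p^n]$ is an equality by comparison of orders.  \qed

\subsection{The obstruction class}
\label{sec:obstruction}

Let $H$ be a connected $p$-divisible group, and put $\cH_m = \cH(H[p^m])$.  As $H[p^m]$ has no nonzero $K_s$-points, multiplication by $p$ on $H$ gives exact sequences
\begin{equation} \label{eqn:tower}
  0 \rightarrow \cH_1 \rightarrow \cH_{m+1} \rightarrow \cH_m \rightarrow 0 .
\end{equation}
Suppose that $M$ is a $\Gamma$-module, finite and free over $\bZ/p^m$.  The extensions of $M$ by $H[p^m]$, as fppf sheaves of $\bZ/p^m$-modules, are classified by
\begin{equation} \label{eqn:classify}
  H^1\bigl(K, \uHom(M, H[p^m])\bigr) = \Hom_\Gamma(M, \cH_m) .
\end{equation}
An extension corresponds to its connecting homomorphism $c : M \rightarrow \cH_m$.  Every extension is a $\BT_m$, since it splits over the algebraic closure.  Passing from $G$ to $G/p^{m-1}G$ replaces $c$ by the induced map $M/p^{m-1}M \rightarrow \cH_{m-1}$.

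\begin{proposition} \label{prop:obstruction}
  Let $G$ be a $\BT_n$ over $K$, with $n \geq 1$, and let $\overline{M}$ be the largest \'etale quotient of $G[p]$.  If $H^2\bigl(K, \uHom(\overline{M}, G[p])\bigr) = 0$, then $G$ is a truncation.
\end{proposition}

Write $G^0 = H[p^n]$ by Proposition~\ref{prop:connected}.  The hypothesis depends only on $G[p]$, so by induction it is enough to extend $G$ to a $\BT_{n+1}$ with identity component $H[p^{n+1}]$.

Let $M = G/G^0$ and let $c : M \rightarrow \cH_n$ be the class of $G$.  Lift $M$ to a $\Gamma$-module $M'$ that is free over $\bZ/p^{n+1}$.  By~\eqref{eqn:tower}, the additive maps $c' : M' \rightarrow \cH_{n+1}$ lifting $c$ form a torsor under $\Hom(\overline{M}, \cH_1)$, whose class
\begin{equation*}
  o(M') \in H^1\bigl(\Gamma, \Hom(\overline{M}, \cH_1)\bigr)
\end{equation*}
is represented by $\gamma \mapsto \gamma c' \gamma^{-1} - c'$.  In view of~\eqref{eqn:classify}, we must choose $M'$ so that $o(M') = 0$.

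Let $\overline{c} : \overline{M} \rightarrow \cH_1$ be the class of $G[p]$.  If $\psi$ is a cocycle with values in $\End(\overline{M})$, we may replace the action of $\gamma$ on $M'$ by $(1 + p^n \psi(\gamma))\gamma$.  This subtracts the class of $\overline{c} \circ \psi$ from $o(M')$.  Now the sequence
\begin{equation*}
  \overline{M} \xrightarrow{\overline{c}} \cH_1 \rightarrow \cH(G[p]) \rightarrow 0
\end{equation*}
is exact.  Applying the right exact functor $H^1(\Gamma, \Hom(\overline{M}, -))$ and using~\eqref{eqn:h2}, we obtain an exact sequence
\begin{equation*}
  H^1\bigl(\Gamma, \End(\overline{M})\bigr) \rightarrow H^1\bigl(\Gamma, \Hom(\overline{M}, \cH_1)\bigr) \rightarrow H^2\bigl(K, \uHom(\overline{M}, G[p])\bigr) \rightarrow 0 .
\end{equation*}
The last group vanishes, so a suitable $\psi$ exists.  \qed

\medskip

Under condition (3) of Theorem~\ref{thm:higher}, Lemma~\ref{lem:cores} and~\eqref{eqn:simple} show that $H^2(K, B) = 0$ for every finite group $B$.  The proposition then gives (1), in every level $n \geq 1$.  Since (1) implies (2), it remains to show that (2) implies (3).

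\subsection{Ordinary groups}
\label{sec:ordinary}

A $\BT_n$ is \emph{ordinary} if its identity component is of multiplicative type, that is, of the form $N \otimes \mu_{p^n}$ for a $\Gamma$-module $N$.  This is a condition on $G[p]$.  By~\eqref{eqn:classify} and Kummer theory, the ordinary $\BT_n$ groups are classified by triples $(M, N, c)$, where $M$ and $N$ are $\Gamma$-modules that are finite and free over $\bZ/p^n$ and
\begin{equation*}
  c \in \bigl(\Hom(M, N) \otimes K_s^\times\bigr)^\Gamma .
\end{equation*}
Truncation is reduction of the triple.  Note that $K_s^\times$ has no $p$-torsion, so that $- \otimes K_s^\times$ is exact on finite abelian $p$-groups.

\begin{proposition}
  Suppose that $\Br(L)[p] \neq 0$ for a finite separable extension $L$ of $K$.  Then for every $n \geq 2$ there is an ordinary $\BT_n$ over $K$, of height $[L:K] + 1$, that does not extend.
\end{proposition}

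By the surjectivity of~\eqref{eqn:symbol}, there are a character $\chi : \Gamma_L \rightarrow \bF_p$ and an element $a \in L^\times$ such that the cocycle $\gamma \mapsto \chi(\gamma) \otimes a$ has nonzero class in
\begin{equation*}
  H^1(\Gamma_L, \bF_p \otimes K_s^\times) = \Br(L)[p] .
\end{equation*}
Lift $1 + p\chi : \Gamma_L \rightarrow (\bZ/p^2)^\times$ to a character $\theta : \Gamma_L \rightarrow (\bZ/p^n)^\times$, and let $N$ be the $\Gamma$-module induced from $\theta$.  By Shapiro's lemma, $1 \otimes a$ defines an invariant element $c_1$ of $(N/pN) \otimes K_s^\times$.  The obstruction to lifting $c_1$ to an invariant element of $(N/p^2N) \otimes K_s^\times$ is the class of $\chi \otimes a$, so there is no such lift.

Let $M = \bZ/p^n$, with the trivial action, and let $c = p^{n-1} c_1 \in N \otimes K_s^\times$.  Suppose that $(M', N', c')$ is a triple of level $n + 1$ reducing to $(M, N, c)$.  Then $c'$ vanishes modulo $p^{n-1}$, so $c' = p^{n-1} c_2$ for a unique, and therefore invariant, element $c_2$ of
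\begin{equation*}
  \bigl(\Hom(M', N')/p^2\bigr) \otimes K_s^\times = (N/p^2N) \otimes K_s^\times .
\end{equation*}
(This equality is where we use $n \geq 2$.)  As $c'$ reduces to $c$, the element $c_2$ lifts $c_1$, which is impossible.  \qed

\medskip

This completes the proof of Theorem~\ref{thm:higher}.

\subsection{Henselian rings}

\begin{corollary} \label{cor:hensel}
  Let $A$ be a henselian local ring with residue field $K$.  A $\BT_n$ over $A$ is a truncation if and only if its fiber over $K$ is.  In particular, if $K$ satisfies condition~{\rm (3)} of Theorem~\ref{thm:higher}, then every $\BT_n$ over $A$, for every $n \geq 1$, is a truncation.
\end{corollary}

The $\BT_m$ groups of a given height form an algebraic stack of finite type over $\bZ$ with affine diagonal, and the truncation morphisms between these stacks are smooth (\cite[Th\'eor\`eme~4.4]{Il}, \cite[Section~1]{Lau}).  The extensions of a given $\BT_m$ over $A$ thus form a smooth algebraic stack over $A$.  A $K$-point of this stack lifts to a smooth chart \cite[Th\'eor\`eme~6.3]{LMB}, hence to an $A$-point.  Applying this for $m = n, n+1, \ldots$ proves the corollary.  \qed

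\section{Level one when $[K:K^p] \leq p$}
\label{sec:rank-one}

The examples of Section~\ref{sec:ordinary} depend on the Galois actions being prescribed modulo $p^2$.  We now show that over local and global fields they have no counterpart in level one.

\begin{theorem} \label{thm:rank-one}
  If $[K:K^p] \leq p$, then every $\BT_1$ over $K$ is a truncation.
\end{theorem}

By Corollary~\ref{cor:hensel}, the same then holds over any henselian local ring with residue field $K$.  The perfect case is known, so we assume throughout this section that $[K:K^p] = p$.  This condition is inherited by finite separable extensions.  It means that $\Omega$ is one-dimensional, so every form is closed and $C$ is a surjective additive endomorphism of $\Omega$, satisfying $C(x^p \omega) = x \, C\omega$.

\subsection{A vanishing theorem}

\begin{lemma} \label{lem:line}
  Suppose that $\omega_1, \ldots, \omega_r \in \Omega$ are linearly independent over $\bF_p$.  Then the line spanned over $K$ by $\omega = (\omega_1, \ldots, \omega_r)$ surjects onto $\Br(K)[p]^r$ under~\eqref{eqn:symbol}.
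\end{lemma}

Each $C^k(K\omega)$ is a $K$-subspace of $\Omega^r$ with the same image as $K\omega$.  It is therefore enough to show that $W = \sum_{k \geq 0} C^k(K\omega)$ is all of $\Omega^r$.  Let $W^\perp \subset K^r$ be the annihilator of $W$ under the pairing $K^r \times \Omega^r \rightarrow \Omega$, and write $F$ for the coordinatewise Frobenius of $K^r$.  We have
\begin{equation*}
  \langle v, C^k(x\omega) \rangle = C^k\bigl(x \langle F^k v, \omega \rangle\bigr) .
\end{equation*}
Since $\Omega$ is one-dimensional and $C^k \neq 0$, we see that $v \in W^\perp$ if and only if $\langle F^k v, \omega \rangle = 0$ for all $k \geq 0$.  Thus $W^\perp$ is stable under $F$.  By uniqueness, its basis in reduced echelon form is fixed by $F$, and so lies in $\bF_p^r$.  No nonzero vector of $\bF_p^r$ annihilates $\omega$, so $W^\perp = 0$.  \qed

\medskip

For local fields, the next statement follows from Shatz's duality theorem \cite{Sh}.

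\begin{proposition} \label{prop:vanishing}
  Let $B$ be a finite group, killed by $p$, with no nonzero quotient of multiplicative type.  Then $H^2(K, B) = 0$.
\end{proposition}

The hypothesis on quotients says that $B^\vee(K_s) = 0$.  It passes to quotients of $B$ and is unaffected by separable extensions of $K$.  We argue by induction on the order of $B$, which we assume nonzero.  By Lemma~\ref{lem:cores}, we may assume that $B^{\mathrm{m}} = \mu_p^r$ and that $B/B^{\mathrm{m}}$ contains a subgroup $S$ isomorphic to $\bZ/p$ or $\alpha_p$.

Let $B_1$ be the preimage of $S$ in $B$, and let $B_2$ be the kernel of the map from $B_1$ to its largest quotient of multiplicative type.  Then $B_2$ is nonzero, and it satisfies the hypothesis because commutative extensions of groups of multiplicative type are of multiplicative type.  If $B_2 \neq B$, we conclude by applying the inductive hypothesis to $B_2$ and $B/B_2$.  Otherwise we have an exact sequence
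\begin{equation*}
  0 \rightarrow \mu_p^r \rightarrow B \rightarrow S \rightarrow 0 ,
\end{equation*}
and by~\eqref{eqn:simple} we must show that the boundary map $H^1(K, S) \rightarrow \Br(K)[p]^r$ is surjective.

The $i$-th coordinate $\mu_p^r \rightarrow \bG_m$ gives a class $a_i \in \Ext^1(S, \bG_m) = H^1(K, S^\vee)$, and the $i$-th component of the boundary map is the cup product with $a_i$.  Here and in the next paragraph we ignore signs, which are independent of $i$.

If $S = \bZ/p$, then $a_i \in K^\times/K^{\times p}$ and the cup product sends the class of $x \in K$ to the image of $x\omega_i$ under~\eqref{eqn:symbol}, where $\omega_i = da_i/a_i$.  If $S = \alpha_p$, we identify $S^\vee$ with $\alpha_p$ by the truncated exponential.  Then $a_i \in K/K^p$, and the same formula holds with $\omega_i = da_i$.  To see this, recall that the cup product of an $S$-torsor and an $S^\vee$-torsor is the class of the corresponding twist of the algebra $\End_K(\mathcal{O}_S)$, on which $S$ acts through translations and $S^\vee$ through multiplication by characters.  This algebra is generated by $z$ and $\partial$, with $[\partial, z] = 1$ and $z^p = \partial^p = 0$, and the two groups act by translating $z$ and $\partial$, respectively.  The twist is thus given by $z^p = x$ and $\partial^p = a_i$.  Putting $w = z\partial$ identifies it, when $a_i \neq 0$, with $[x a_i, a_i)$, which is the image of $x \, da_i$.

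In either case, $a_i \mapsto \omega_i$ is an injective homomorphism on $H^1(K, S^\vee)$.  A nontrivial $\bF_p$-linear relation among the $\omega_i$ would therefore give a nontrivial character of $\mu_p^r$ that extends to $B$, contrary to the hypothesis.  Lemma~\ref{lem:line} now gives the surjectivity.  \qed

\subsection{The multiplicative quotient}

\begin{proof}[Proof of Theorem~\ref{thm:rank-one}]
  Let $G$ be a $\BT_1$, and let $G_1$ be the kernel of the map to its largest quotient of multiplicative type.  Since $G^{\mathrm{m}}$ surjects onto this quotient, we have
  \begin{equation} \label{eqn:pushout}
    G = (G_1 \times G^{\mathrm{m}})/G_1^{\mathrm{m}} .
  \end{equation}
  Over the perfect closure, $G_1$ is the product of $G_1^{\mathrm{m}}$ and $G/G^{\mathrm{m}}$, so it is a $\BT_1$.  It has no nonzero quotient of multiplicative type.  Neither does $\uHom(\overline{M}, G_1)$, for any \'etale $\overline{M}$ killed by $p$, as this group is a power of $G_1$ over $K_s$.  By Propositions~\ref{prop:vanishing} and~\ref{prop:obstruction}, we have $G_1 = X_1[p]$ for a $p$-divisible group $X_1$.

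  Write the multiplicative part of $X_1$ as $T_1 \otimes \mu_{p^\infty}$, and $G^{\mathrm{m}}$ as $N \otimes \mu_p$, so that $T_1/pT_1$ is a submodule of $N$.  Choose a free $\bZ_p$-module $T$ containing $T_1$ as a direct summand, with an identification $T/pT = N$ extending this inclusion.  Let $P \subset \GL(T)$ be the subgroup scheme stabilizing $T_1$.  The homomorphism
  \begin{equation*}
    P(\bZ_p) \rightarrow P(\bF_p) \times_{\GL(T_1/pT_1)} \GL(T_1)
  \end{equation*}
  is surjective with pro-$p$ kernel, so there is an action of $\Gamma$ on $T$ inducing the given actions on $T_1$ and $N$.  Then
  \begin{equation*}
    X = \bigl(X_1 \times (T \otimes \mu_{p^\infty})\bigr) / (T_1 \otimes \mu_{p^\infty})
  \end{equation*}
  is a $p$-divisible group, and $X[p] = G$ by~\eqref{eqn:pushout}.
\end{proof}

\section{A group of level one that does not extend}
\label{sec:example}

We write $\wp(x) = x^p - x$.

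\begin{theorem} \label{thm:example}
  Let $A$ be a regular local ring of characteristic $p$ and dimension three, with residue field $\kappa$, and suppose that $\kappa/\wp(\kappa)$ is infinite.  Then there is an ordinary $\BT_1$ over the fraction field of $A$ that does not extend.
\end{theorem}

The condition on $\kappa$ holds if $\kappa$ has a discrete valuation, because the powers $\pi^{-i}$ of a uniformizer, with $i > 0$ prime to $p$, are independent modulo $\wp(\kappa)$.  A variety of dimension at least four, over any field of characteristic $p$, has a regular point of codimension three, and the residue field there has a discrete valuation.  The theorem therefore applies to its function field.  It also applies to $K = \kappa(t_0, t_1, t_2)$, with $\kappa$ the perfect closure of $\bF_p(x)$, and in that case $[K:K^p] = p^3$.

\subsection{A module with two endomorphisms}

The next lemma combines two familiar devices.  One is that the points and lines of the projective plane over $\bF_p$ cannot be lifted modulo $p^2$ with their incidences; compare \cite{AZ}.  The other is the generation of a matrix algebra by two elements, as in the theory of wild representation type.

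\begin{lemma} \label{lem:module}
  There are a finite elementary abelian $p$-group $\Delta$, a finite $\bF_p[\Delta]$-module $M$, and endomorphisms $C_1, C_2 \in \End_\Delta(M)$ with the following property.  If $\Gamma_0 \rightarrow \Delta$ is a surjection of groups, and $\widetilde{M}$ is a $\Gamma_0$-module that is free over $\bZ/p^2$ and lifts $M$, then $C_1$ and $C_2$ do not both lift to $\End_{\Gamma_0}(\widetilde{M})$.
\end{lemma}

Represent each point $P$ of the projective plane over $\bF_p$ by a vector $v_P \in \bF_p^3$, and each line $\ell$ by a linear form $\varphi_\ell$.  Let $\Delta$ have a basis $\delta_\ell$ indexed by the lines.  It acts on
\begin{equation*}
  E = \bF_p^3 \oplus \bigoplus_\ell \bF_p s_\ell
\end{equation*}
by fixing every $s_\ell$ and by $\delta_\ell v = v + \varphi_\ell(v) s_\ell$ for $v \in \bF_p^3$.  Let $E_P \subset E$ be the submodule spanned by $v_P$ and the $s_\ell$ with $P \notin \ell$.

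Put $E' = E \oplus \bigoplus_P E_P$, and let $a_1, \ldots, a_k$ generate the algebra $\End_\Delta(E')$.  We take $M = (E')^{k+2}$ and, in terms of the matrix units $e_{ij}$,
\begin{equation*}
  C_1 = \sum_{i=1}^{k+1} e_{i,i+1}, \qquad C_2 = \sum_{i=1}^{k+1} e_{i+1,i} + \sum_{i=1}^{k} a_i e_{i+2,i} .
\end{equation*}
Then $C_2^{k+1} = e_{k+2,1}$.  Multiplying on both sides by powers of $C_1$ gives all the matrix units, and with these we recover the $a_i$ from $C_2$.  Hence $C_1$ and $C_2$ generate $\End_\Delta(M)$.

Suppose that they both lift.  Then $\End_{\Gamma_0}(\widetilde{M}) \rightarrow \End_\Delta(M)$ is surjective with square-zero kernel, so idempotents lift.  We obtain $\Gamma_0$-modules $\widetilde{E}$ and $\widetilde{E}_P$, free over $\bZ/p^2$, that lift $E$ and $E_P$, together with equivariant maps $\widetilde{E}_P \rightarrow \widetilde{E}$ lifting the inclusions.

Lift the given basis of $E$, so as to write $\widetilde{E} = (\bZ/p^2)^3 \oplus \widetilde{S}$.  For each $\ell$, choose $\gamma_\ell \in \Gamma_0$ above $\delta_\ell$, and let $\widetilde{\varphi}_\ell(x)$ be the coefficient of $s_\ell$ in $(\gamma_\ell - 1)x$.  This linear form lifts $\varphi_\ell$ on the first summand, and it vanishes on $p\widetilde{S}$.  For each $P$, choose $w_P \in \widetilde{E}_P$ lifting $v_P$.  Its image in $\widetilde{E}$ is congruent modulo $p\widetilde{S}$ to a lift $\widetilde{v}_P \in (\bZ/p^2)^3$ of $v_P$.  If $P \in \ell$, then $(\gamma_\ell - 1)w_P \in p\widetilde{E}_P$.  The image of this element in $p\widetilde{E} \simeq E$ lies in $E_P$, so its coefficient of $s_\ell$ is zero.  Thus
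\begin{equation*}
  \widetilde{\varphi}_\ell(\widetilde{v}_P) = 0 \qquad \text{whenever } P \in \ell ,
\end{equation*}
and we have lifted all of the points and lines to the projective plane over $\bZ/p^2$, preserving incidence.

In that plane, two points with distinct reductions lie on a unique line, and dually.  Choose coordinates in which the lifts of $(1:0:0)$, $(0:1:0)$, $(0:0:1)$, and $(1:1:1)$ have those same coordinates.  The same is then true of the point $(1:1:0)$ and the lines $y = 0$ and $y = z$.  Suppose that, for an integer $i$, the lift of $(i:0:1)$ is $(i:0:1)$.  Joining it to $(1:1:0)$ and intersecting with $y = z$ gives $(i+1:1:1)$.  Joining that to $(0:1:0)$ and intersecting with $y = 0$ shows that the lift of $(i+1:0:1)$ is $(i+1:0:1)$.  By induction, the lift of $(0:0:1)$ is equal to both $(0:0:1)$ and $(p:0:1)$, a contradiction.  \qed

\subsection{Constant terms}

In this subsection, $K$ is the field $\kappa((t_0))((t_1))((t_2))$ of iterated Laurent series.  Taking the coefficient of $t_0^0 t_1^0 t_2^0$ defines a $\kappa$-linear map $\ct : K \rightarrow \kappa$, with $\ct(f^p) = \ct(f)^p$.

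Let $U$ be a finite $\bF_p[\Gamma_\kappa]$-module, viewed also as a $\Gamma_K$-module.  Let $F$ act on $U \otimes K_s$ through the Frobenius of $K_s$.  By Galois descent,
\begin{equation*}
  (U \otimes K_s)^{\Gamma_K} = \cV \otimes_\kappa K, \qquad \text{where } \cV = (U \otimes \kappa_s)^{\Gamma_\kappa} .
\end{equation*}
The Artin--Schreier sequence identifies $H^1(\Gamma_K, U)$ with the cokernel of $F - 1$ on $\cV \otimes_\kappa K$, and $H^1(\Gamma_\kappa, U)$ with its cokernel on $\cV$.  As $\ct$ commutes with $F$, it induces a homomorphism
\begin{equation*}
  \ct : H^1(\Gamma_K, U) \rightarrow H^1(\Gamma_\kappa, U) ,
\end{equation*}
which is functorial in $U$ and left inverse to inflation.

\begin{lemma} \label{lem:constant}
  Let $\alpha_0, \alpha_1, \alpha_2$ be cocycles of $\Gamma_K$ with values in $U$.  If $\sum_j \alpha_j \otimes t_j$ is a coboundary in $U \otimes K_s^\times$, then $\ct[\alpha_j] = 0$ for each $j$.
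\end{lemma}

Fix $j$, and let $D$ be the derivation $t_j \, \partial/\partial t_j$ of $K$.  It extends uniquely to $K_s$, where it commutes with $\Gamma_K$, kills $\kappa_s$, and satisfies $D^p = D$.  For $u \in K_s^\times$, the logarithmic derivative $z = Du/u$ satisfies Jacobson's identity $z^p + D^{p-1}z = D^p u/u$.  It follows by additivity that
\begin{equation} \label{eqn:jacobson}
  (F - 1)z = -D^{p-1}z
\end{equation}
for every $z$ in the image of the logarithmic derivative $U \otimes K_s^\times \rightarrow U \otimes K_s$.

The logarithmic derivative carries $\sum_i \alpha_i \otimes t_i$ to $\alpha_j$.  By hypothesis, we therefore have $\alpha_j(\gamma) = \gamma z - z$ for some $z$ satisfying~\eqref{eqn:jacobson}.  The class of $\alpha_j$ is represented by $f = (F - 1)z \in \cV \otimes_\kappa K$.  Since $DF = 0$, we have $Df = -Dz$, and~\eqref{eqn:jacobson} becomes $f = D^{p-1}f$.  But $\ct \circ D = 0$, so $\ct(f) = 0$.  \qed

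\begin{remark}
  The lemma makes no assumption on the ramification of the $\alpha_j$.  This matters below, where an extension of an unramified Galois module to level two is allowed to be wildly ramified.
\end{remark}

\subsection{The construction}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
  Let $\Delta$, $M$, $C_1$, and $C_2$ be as in Lemma~\ref{lem:module}, and put $C_0 = 1$ and $U = \End(M)$.  Let $t_0, t_1, t_2$ be a regular system of parameters of $A$.  Choose elements of $A$, one for each basis vector of $\Delta$, whose images in $\kappa/\wp(\kappa)$ are linearly independent.  Their Artin--Schreier characters define a homomorphism from the Galois group of the fraction field of $A$ to $\Delta$, making $M$ into a Galois module.  Let $G$ be the ordinary $\BT_1$ attached in Section~\ref{sec:ordinary} to $(M, M, c)$, where
  \begin{equation*}
    c = C_0 \otimes t_0 + C_1 \otimes t_1 + C_2 \otimes t_2 .
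  \end{equation*}

  The completion of $A$ is isomorphic to $\kappa[[t_0, t_1, t_2]]$, and it suffices to show that $G$ does not extend over the larger field $K = \kappa((t_0))((t_1))((t_2))$.  The maximal ideal of the completion is contained in $\wp(K)$, so $\Gamma_K$ acts on $M$ through a surjection $\Gamma_\kappa \rightarrow \Delta$.

  Lift this action to a representation $\rho$ of $\Gamma_\kappa$ on a free $\bZ/p^2$-module $\widetilde{M}$, and lift each $C_j$ to a linear endomorphism $\widetilde{C}_j$, with $\widetilde{C}_0 = 1$.  Define cocycles $\beta_j : \Gamma_\kappa \rightarrow U$ by
  \begin{equation*}
    \rho(\gamma) \widetilde{C}_j \rho(\gamma)^{-1} - \widetilde{C}_j = p \beta_j(\gamma) .
  \end{equation*}
  Note that $\beta_0 = 0$.

  Suppose that $(M', N', c')$ is a triple of level two over $K$ reducing to $(M, M, c)$.  We may identify the modules underlying $M'$ and $N'$ with $\widetilde{M}$.  The actions on them are then $(1 + p\psi)\rho$ and $(1 + p\psi')\rho$, for cocycles $\psi, \psi' : \Gamma_K \rightarrow U$.  In $\Hom(M', N')$ we have $\gamma \widetilde{C}_j - \widetilde{C}_j = p\alpha_j(\gamma)$, where
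  \begin{equation*}
    \alpha_j = \beta_j + \psi' C_j - C_j \psi .
  \end{equation*}
  Write $c' = \sum_j \widetilde{C}_j \otimes t_j - pu$ with $u \in U \otimes K_s^\times$.  The invariance of $c'$ says that
  \begin{equation*}
    \sum_j \alpha_j(\gamma) \otimes t_j = \gamma u - u .
  \end{equation*}
  Multiplication by $C_j$ on either side is a $\Gamma_\kappa$-endomorphism of $U$, so it commutes with $\ct$.  Lemma~\ref{lem:constant} therefore gives
  \begin{equation*}
    [\beta_j] + \ct[\psi'] \, C_j - C_j \, \ct[\psi] = 0 \qquad \text{in } H^1(\Gamma_\kappa, U)
  \end{equation*}
  for $j = 0, 1, 2$.  Taking $j = 0$ shows that $\ct[\psi'] = \ct[\psi]$.  Let $\psi_0$ be a cocycle of $\Gamma_\kappa$ in this class.  The equations for $j = 1, 2$ say that $C_1$ and $C_2$ both lift to endomorphisms of $\widetilde{M}$ commuting with the action $(1 + p\psi_0)\rho$ of $\Gamma_\kappa$.  This contradicts Lemma~\ref{lem:module}.
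\end{proof}

\end{document}
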